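\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\title[Noether numbers and Hilbert ideals]
{Noether numbers and Hilbert ideals for all modular representations of the Klein four group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Noether number, and a minimal generating set for the Hilbert ideal, of every finite dimensional representation of the Klein four group in characteristic $2$. Outside three explicit families, the Noether number is the top degree of the coinvariants. The Hilbert ideal is always generated in degrees at most the group order, as conjectured by Derksen and Kemper for all finite groups. We show that their conjecture is false for $(\Z/p)^3$, for every prime $p$: for this group the degrees needed to generate the Hilbert ideal are unbounded.
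\end{abstract}

\maketitle

\section*{Introduction}

Sezer and Shank \cite{SS} computed the Noether number and the Hilbert ideal of each indecomposable modular representation of the Klein four group. Direct sums require new ideas, since their invariants need not be generated by those of the summands. For cyclic groups of prime order the Noether numbers of all representations are known \cite{FSSW}. For the Klein four group, Elmer and Sezer \cite{ES} found the Hilbert ideal of a sum with no regular summand, but not its Noether number. Here we solve both problems for all representations. We also show that the resulting degree bound for the Hilbert ideal has no analogue in rank three.

Let $V$ be a finite dimensional representation of a finite group $G$ over a field $\F$. Write $S=\F[V]$ and $R=S^G$, and let $R_+$ be the ideal of $R$ spanned by the homogeneous invariants of positive degree. An invariant is {\it decomposable} if it lies in $R_+^2$. The {\it Noether number} $\beta(V)$ is the top degree of $R_+/R_+^2$, and the {\it Hilbert ideal} is $\h=R_+S$. Let $d(V)$ be the top degree of $S/\h$, let $e(V)$ be the largest degree of a minimal generator of $\h$, and put
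$$c(V)=\min_{g\neq 1}\codim V^g.$$
These numbers do not change under field extension, so we take $\F$ to be algebraically closed. A trivial summand only adjoins a variable to $R$ and can be ignored.

Except in Theorem~\ref{C} and sections~\ref{general} and~\ref{three}, $G=\langle\sigma_1,\sigma_2\rangle$ is the Klein four group and $\F$ has characteristic $2$. As in \cite{SS}, the non-trivial indecomposable representations are denoted by $V_{reg}$, $V_{m,\lambda}$ and $\Omega^{\pm m}$, where $m\geq1$ and $\lambda\in\F\cup\{\infty\}$. We put $L_\lambda=V_{1,\lambda}$. We call $\lambda$ {\it rational} if $\lambda\in\{0,1,\infty\}$, and {\it irrational} otherwise.

\begin{mtheorem}\label{A}
Let $V\neq0$ have no trivial summand. Then $e(V)=2$ if each indecomposable summand is an $\Omega^{-m}$ or a rational $L_\lambda$, and $e(V)=4$ otherwise. The Hilbert ideal is a complete intersection if and only if $V$ has no regular summand. The function $d$ is additive over direct sums, with
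$$d(V_{reg})=4,\qquad d(\Omega^{-m})=m+1,\qquad d(\Omega^m)=3m,$$
$$d(V_{m,\lambda})=\begin{cases}3m-2\lceil m/2\rceil&\text{if $\lambda$ is rational,}\\ 3m-2\lfloor m/2\rfloor&\text{if $\lambda$ is irrational.}\end{cases}$$
\end{mtheorem}

The new case of Theorem~\ref{A} is that of a decomposable representation with a regular summand. Our main result is the following; in it the multiplicities $m,a,b$ may be zero.

\begin{mtheorem}\label{B}
Let $V\neq0$ have no trivial summand. Then $\beta(V)=d(V)$ unless $V$ is of one of the following types.
\begin{enumerate}
\item[(i)] $m\Omega^{-1}\oplus aL_\lambda\oplus bL_\mu$ with $\lambda\neq\mu$, where $a\leq2$ if $\lambda$ is irrational and $b\leq 2$ if $\mu$ is irrational.
\item[(ii)] $U\oplus aL_\lambda$ with $\lambda$ rational, where $U$ is one of
$$V_{2,\lambda},\quad V_{2,\lambda}\oplus\Omega^{-1},\quad 2V_{2,\lambda},\quad\Omega^1,\quad\Omega^1\oplus\Omega^{-1}.$$
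\item[(iii)] $V_{reg}\oplus m\Omega^{-1}\oplus aL_\lambda$ with $\lambda$ rational.
\end{enumerate}
For type {\rm(iii)}, $\beta(V)=\max\{4,d(V)-1\}$. For types {\rm(i)} and {\rm(ii)},
$$\beta(V)=\max\{e(V),\,d(V)-c(V)\},$$
except that $\beta(2L_\lambda\oplus bL_\mu)=4+b$ when $\lambda\neq\mu$ are irrational and $b\in\{1,2\}$.
\end{mtheorem}

We call these last representations {\it sporadic}. As examples of the theorem, $\beta(rV_{reg})=4r$ and $\beta(m\Omega^{-1})=\max\{2,m\}$. We also deduce that $\beta(U)\leq\beta(V)$ whenever $U$ is a subrepresentation of $V$. This inequality was conjectured by Wehlau \cite{W} for all finite groups. It holds for cyclic groups of prime order \cite{SW}, and Anwar \cite{An} has shown that it fails for the dihedral group of order $8$.

Derksen and Kemper \cite[Conjecture~3.8.6(b)]{DK} conjectured that $e(V)\leq|G|$ for every representation of every finite group. Known cases include non-modular and permutation representations \cite{Fl} and generalised Nakajima groups \cite{KM}. Theorem~\ref{A} completes the verification for the Klein four group begun in \cite{SS,ES}. In general, however, the conjecture is false.

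\begin{mtheorem}\label{C}
Let $G$ be a finite group with a subquotient isomorphic to $(\Z/p)^3$. Over any field of characteristic $p$, the numbers $e(V)$ are unbounded as $V$ ranges over the representations of $G$.
\end{mtheorem}

Thus an elementary abelian $2$-group satisfies the conjecture if and only if its rank is at most two.

The paper is organised as follows. Section~\ref{prelim} fixes coordinates and recalls the results that we use. In section~\ref{general} we show that a single indecomposable transfer, even on a subrepresentation, forces the transfer of the top class to be indecomposable. The use of that transfer to compute Noether numbers comes from \cite{FSSW,SS}, and the use of higher derivatives from \cite{ES}. Theorems~\ref{A} and~\ref{B} are proved in sections~\ref{nonreg} and~\ref{reg}, and Wehlau's inequality in section~\ref{subrep}. Section~\ref{three}, which is independent of the others, proves Theorem~\ref{C}.

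\section{Preliminaries}\label{prelim}

Put $\Delta_g=g-1$ and $\Delta_i=\Delta_{\sigma_i}$, so that the transfer is $\Tr=\Delta_1\Delta_2$. For a proper subgroup $H$, the relative transfer $\Tr_H^G$ is an $R$-linear map $S^H\to R_+$. In a module induced from $H$, and so in its tensor product with any module, every invariant is a relative transfer from $H$.

In this section $V$ has no trivial or regular summand. Its indecomposable summands have invariant coordinates $x_i$ and further coordinates $y_j$, as in the following table. An $x_i$ with index out of range is zero.
$$\begin{array}{c|cccc}
 &i&j&\Delta_1y_j&\Delta_2y_j\\ \hline
V_{m,\lambda}&1,\dots,m&1,\dots,m&x_j&\lambda x_j+x_{j-1}\\
\Omega^{-m}&1,\dots,m&1,\dots,m+1&x_j&x_{j-1}\\
\Omega^{m}&1,\dots,m+1&1,\dots,m&x_j&x_{j+1}
\end{array}$$
Interchanging $\sigma_1$ and $\sigma_2$ in $V_{m,0}$ gives $V_{m,\infty}$. The automorphisms of $G$ permute the rational parameters transitively and preserve $\Omega^{\pm m}$. On $L_\lambda$ we have $\Delta_gy=\chi_\lambda(g)x$ for an additive character $\chi_\lambda:G\to\F$, which is injective exactly when $\lambda$ is irrational.

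Let $X$ and $Y$ be the spans of all the $x$-variables and all the $y$-variables of $V$, and put $I=XS$. We multigrade $S$ by the indecomposable summands. Let $D_g$ be the derivation of $S$ which agrees with $\Delta_g$ on linear forms, and put $D_i=D_{\sigma_i}$. For $f\in I^n$ we have $\Delta_gf\equiv D_gf \pmod{I^{n+2}}$. In particular $\Tr S\subseteq I^2$ and $\Tr f\equiv D_1D_2f\pmod{I^3}$.

\begin{proposition}[\cite{SS}, \cite{ES}]\label{known}
There are $e_j\in\{2,4\}$ and homogeneous invariants $N_j\equiv y_j^{e_j}\pmod I$, each involving only one summand, such that $\h$ is generated by $X$ and the $y_j^{e_j}$. In $\Omega^{-m}$ every $e_j$ is $2$, and in $\Omega^m$ every $e_j$ is $4$. In $V_{m,\lambda}$ we have $e_j=2$ exactly when $j\leq\lceil m/2\rceil$ if $\lambda$ is rational, and exactly when $j\leq\lfloor m/2\rfloor$ if $\lambda$ is irrational.
\end{proposition}

Put $C=S/\h$, let $\tau=\prod y_j^{e_j-1}$ be the {\it top class}, and let $\ell$ be the number of $j$ with $e_j=4$. Then $d(V)=\deg\tau=\dim Y+2\ell$. By Symonds \cite[Corollary~0.3]{Sy}, the invariant ring of a finite group is generated, as a module over a homogeneous system of parameters of degrees $d_i$, in degrees at most $\sum(d_i-1)$. Hence
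\begin{equation}\label{bounds}
e(V)\leq\beta(V)\leq\max\{e(V),d(V)\}.
\end{equation}

For a subgroup $H$ of order two, put $Y_H=Y\cap S^H$. Since $X$ contains all linear invariants, $Y_H\cap Y_K=0$ for $H\neq K$. If $y\in Y_H$, then its orbit product shows that $y^2\in\h$. Define
$$\delta_H=\dim Y_H+2\ell=d(V)-\codim V^H,\qquad \delta(V)=\max_H\delta_H=d(V)-c(V).$$

The divisors of $\tau$ form a basis of $S$ over $\F[X][N_1,N_2,\dots]$, and their $\F[X]$-span is $G$-stable. We identify this span, as a module, with $\Sb=S/(N_1,N_2,\dots)$. Then $S\cong\F[N_1,N_2,\dots]\otimes\Sb$ as a $G$-module, so
$$\Rb:=\Sb^G=R/(N_1,N_2,\dots)R.$$
We also write $I$ for $X\Sb$. The associated graded ring of $\Sb$ with respect to $I$ is $\F[X]\otimes C$. Since $\h$ is a monomial ideal, $\Rb_+\subseteq I$.

\begin{lemma}\label{bar}
An invariant in $I$ is decomposable if and only if its image lies in $\Rb_+^2$. In particular, it is indecomposable if its image in $\Sb$ is not in $I^2$.
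\end{lemma}
\begin{proof}
If the image of $f\in R\cap I$ lies in $\Rb_+^2$, then $f\in R_+^2+\sum\alpha_jN_j$ for some scalars $\alpha_j$. Since $R/(R\cap I)$ is the polynomial ring on the images of the $N_j$, each $\alpha_j$ is zero. The rest is clear.
\end{proof}

\begin{lemma}\label{induced}
The homogeneous component $\Sb_n$ is a free $G$-module for $\Omega^{-1}$ with $n\geq2$, and for irrational $L_\lambda$ with $n\geq3$. It is a sum of modules induced from proper subgroups for rational $L_\lambda$ with $n\geq1$, for $\Omega^1$ with $n\geq2$, and for $V_{2,0}$ with $n\geq3$.
\end{lemma}
\begin{proof}
Suppose a module $M$ contains linearly independent elements $\Tr_{H_i}^Gf_i$ with $\sum[G:H_i]=\dim M$. Then the map $\bigoplus\F[G/H_i]\to M$ given by the $f_i$ is injective on the socle, and so is an isomorphism. For the first three representations use, respectively,
$$\Tr(x^{n-2}y_1y_2)=x^n,\quad \Tr(x^{n-3}y^3)=(\lambda^2+\lambda)x^n,\quad \Tr_{\ker\chi_\lambda}^G(x^{n-1}y)=x^n.$$

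For $\Omega^1$ we have $\dim\Sb_n=4n-2$. Put $x_3=x_1+x_2$. The $\F[X]$-multiples of $\Tr(y^3)=x_1x_2x_3$ give $n-2$ independent transfers. The relative transfer of $y(y+x_i)$ is $x_jx_k$, where $\{i,j,k\}=\{1,2,3\}$. This gives the relative transfers $x_1^{n-1}x_2$, $x_2^{n-1}x_3$ and $x_3^{n-1}x_1$, which are independent modulo $x_1x_2x_3$.

For $V_{2,0}$ we have $\dim\Sb_n=8n-8$. Both $y_1$ and $\nu=y_2^2+x_1y_2$ are fixed by $\sigma_2$, and $w=\Delta_1(y_1\nu)$ is not in $\F[X]$. The $\F[X]$-multiples of
$$\Tr(y_1y_2)=x_1^2,\qquad\Tr(y_2^3)=x_1x_2(x_1+x_2),\qquad\Tr(y_1y_2\nu)=x_1w$$
span $x_1\F[X]_{n-1}\oplus x_1\F[X]_{n-4}w$, which has dimension $2n-3$. Adjoin the relative transfers $x_2^{n-2}\Delta_1\nu=x_2^{n-1}(x_1+x_2)$ and $x_2^{n-3}w$.
\end{proof}

\section{Indecomposable Transfers}\label{general}

Here $G$ may be any finite group whose order is divisible by the characteristic $p$ of $\F$. Call a representation {\it small} if all of its transfers are decomposable, and {\it large} otherwise. Restriction to a subrepresentation is onto, commutes with the transfer and preserves decomposability. Therefore a representation with a large subrepresentation is large.

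\begin{theorem}\label{top}
Suppose that $V^*$ has a basis $\{x_i,y_j\}$ in which the $x_i$ are invariant and each $gy_j-y_j$ lies in their span. Suppose also that $\h$ is generated by the $x_i$ and by powers $y_j^{e_j}$, where each $e_j$ is a power of $p$. Put $\tau=\prod y_j^{e_j-1}$. Then $V$ is large if and only if $\Tr\tau$ is indecomposable.
\end{theorem}
\begin{proof}
Define the higher derivatives by $f(x,y+t)=\sum_{\mathbf k}t^{\mathbf k}\partial^{(\mathbf k)}f$. They commute with $G$. Suppose that $y^{\mathbf k}$ divides $\tau$ and $f\in R_+$. The constant term of $\partial^{(\mathbf k)}f$ is the coefficient of $y^{\mathbf k}$ in $f$, and this is zero because $f\in\h$. Thus $\partial^{(\mathbf k)}R_+\subseteq R_+$ for all such $\mathbf k$. The Leibniz rule then gives $\partial^{(\mathbf k)}R_+^2\subseteq R_+^2$.

By Lucas' theorem, $\partial^{(\mathbf k)}\tau$ is a non-zero multiple of $\tau/y^{\mathbf k}$. So if $\Tr\tau$ is decomposable, then so is the transfer of every divisor of $\tau$. These divisors generate $S$ over $R$, and hence $V$ is small. The converse is immediate.
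\end{proof}

\section{Representations with No Regular Summand}\label{nonreg}

We return to the setting of section~\ref{prelim}, with $V\neq0$.

\begin{theorem}\label{classify}
$V$ is small if and only if it is of type {\rm(i)} or {\rm(ii)}.
\end{theorem}

The proof is in subsection~\ref{classify-proof}. By Proposition~\ref{known}, $d(V)<e(V)$ only for $L_\lambda$ and $\Omega^1$. So Theorem~\ref{top} and \eqref{bounds} give the generic case of Theorem~\ref{B}.

\begin{corollary}
If $V$ is not of type {\rm(i)} or {\rm(ii)}, then $\beta(V)=d(V)$.
\end{corollary}

\begin{theorem}\label{small}
If $V$ is of type {\rm(i)} or {\rm(ii)} and is not sporadic, then $\beta(V)=\max\{e(V),\delta(V)\}$. If $V=2L_\lambda\oplus bL_\mu$ is sporadic, then $\beta(V)=4+b$.
\end{theorem}

The proof is in subsection~\ref{small-proof}.

\subsection{The Proof of Theorem~\ref{classify}}\label{classify-proof}

\begin{lemma}\label{five}
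For $\lambda$ irrational, the following representations are large:
$$\Omega^{-2},\quad V_{2,\lambda},\quad 3L_\lambda,\quad \Omega^1\oplus2\Omega^{-1},\quad V_{2,0}\oplus2\Omega^{-1}.$$
\end{lemma}
\begin{proof}
In each case we find a transfer outside $\Rb_+^2$. Put $\kappa=\lambda^2+\lambda\neq0$.

\smallskip
{\it The representation $\Omega^{-2}$.} If $\sum\xi_jy_j$ is invariant, with $\xi_j\in X$, then $\xi_1x_1=\xi_2x_2$ and $\xi_2x_1=\xi_3x_2$. So $x_1x_2$ divides $\xi_2$, and every $\xi_j$ is zero. Hence $\Rb_n\subseteq\F[X]$ for $n\leq2$. However $\Tr(y_1y_2y_3)\equiv x_2^2y_1\pmod{x_1}$.

\smallskip
{\it The representation $V_{2,\lambda}$.} Modulo $\F[X]$, an element of $\Rb_3$ has the form $f=\xi y_2^2+\eta y_1y_2+q_1y_1+q_2y_2$, with $\xi,\eta\in X$ and $q_i\in\F[X]_2$. The equations $\Delta_1f=0$ and $(\Delta_2+\lambda\Delta_1)f=0$ give $\eta=0$ and
$$\xi x_2^2+q_1x_1+q_2x_2=0,\qquad \xi(\kappa x_2^2+x_1^2)+q_2x_1=0.$$
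By the second equation, $\xi=\alpha x_1$ and $q_2=\alpha(\kappa x_2^2+x_1^2)$ for a scalar $\alpha$. Reducing the first modulo $x_1$ gives $\alpha=0$, so $f=0$. Hence $\Rb_3\subseteq\F[X]$, and multiplication by $x_1$ gives the same in lower degrees. However $\Tr(y_1y_2^3)\equiv\kappa x_2^3y_1\pmod{x_1}$.

\smallskip
{\it The representation $3L_\lambda$.} The sum $\sum_g\chi_\lambda(g)^n$ is zero for $n\leq2$ and is $\kappa$ for $n=3$. So every transfer lies in $I^3$, while $\Tr\tau$ has the term $\kappa x_1^3y_2^3y_3^3$ and is not in $I^4$. It suffices to show that a product of two multihomogeneous elements of $\Rb_+$, of total multidegree $(3,3,3)$, lies in $I^4$. If one factor has degree $3$ in some summand, then it is a transfer by Lemma~\ref{induced}, and we are done. Otherwise both multidegrees lie in $\{1,2\}^3$, and we show that both factors lie in $I^2$.

Suppose that a factor involves a monomial $x_iy^{\mathbf k}$. Then $y^{\mathbf k}$ has degree at least $2$ and exponents at most $2$. By a higher derivative we can remove some of its variables entirely, leaving a quadratic monomial. This gives a cubic invariant $f\in I\setminus I^2$ whose multidegree is $(1,1,1)$ or, after renumbering, $(2,1,0)$. The polynomial $f(x,y+tx)-f(x,y)$ has degree at most $2$ in $t$ and has four roots, so it is zero. The part of $f$ which is quadratic in $y$ is therefore fixed by $y\mapsto y+tx$. This part has the form
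$$\alpha_1x_1y_2y_3+\alpha_2x_2y_1y_3+\alpha_3x_3y_1y_2\quad\text{or}\quad\alpha_1x_2y_1^2+\alpha_2x_1y_1y_2.$$
In the first case, the coefficients of $t$ and $t^2$ give $\alpha_1=\alpha_2=\alpha_3$ and $\sum\alpha_i=0$. In the second they give $\alpha_2=0$ and $\alpha_1=\alpha_2$. So all the $\alpha_i$ vanish, which is a contradiction.

\smallskip
{\it The representations $U\oplus2\Omega^{-1}$.} Mark the variables of the two copies of $\Omega^{-1}$ with one and two primes. Put $M=y_1$ if $U=\Omega^1$, and $M=y_1y_2$ if $U=V_{2,0}$. The monomial $x'x''My_1'y_2''$ has coefficient $1$ in $\Tr(My_1'y_2'y_1''y_2'')$. We show that it has coefficient zero in any product $f\tilde f$ of multihomogeneous elements of $\Rb_+$.

If a factor has degree $2$ in a copy of $\Omega^{-1}$, then it is a transfer, and $f\tilde f\in I^3$. So we may assume that both factors have degree $1$ in each copy. The part of $f$ which is linear in $X$ is then
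$$x'\sum_jf_jy_j''+x''\sum_ig_iy_i'+\sum_{i,j}h_{ij}y_i'y_j'',$$
where $f_j$ and $g_i$ involve only the $y$-variables of $U$, and $h_{ij}\in\F[U]$. This expression is killed by each $D_k$. The coefficients of $x'x''$, $x'y_j''$ and $x''y_i'$ give $f_k=g_k$, $D_kf_j=h_{kj}$ and $D_kg_i=h_{ik}$. Hence
\begin{equation}\label{closed}
D_1f_2=D_2f_1.
\end{equation}
The same holds for $\tilde f$. The coefficient we seek is that of $M$ in $f_1\tilde f_2+f_2\tilde f_1$.

For $\Omega^1$, equation \eqref{closed} has no non-zero solution of degree $1$. For $V_{2,0}$, no solution of degree $2$ involves $y_1y_2$. In a solution of degree $1$ we have $f_2=\alpha y_1$, where $\alpha$ is the coefficient of $y_2$ in $f_1$, so two such solutions contribute $2\alpha\tilde\alpha=0$. The coefficient is zero in every case.
\end{proof}

\begin{lemma}
A small representation is of type {\rm(i)} or {\rm(ii)}.
\end{lemma}
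\begin{proof}
Each of our representations is a sum of two vector spaces, with $\Delta_1$ and $\Delta_2$ mapping the first to the second. For $V_{m,\lambda}$ both spaces are $\F[t]/(t-\lambda)^m$. For $\Omega^{-m}$ they are $\F[t]_{<m}$ and $\F[t]_{\leq m}$. In both cases $\Delta_1=1$ and $\Delta_2=t$; a linear change of $(\Delta_1,\Delta_2)$ lets us avoid $\lambda=\infty$. It follows that $V_{2,\lambda}$ contains $L_\lambda$ and $\Omega^{-1}$. By the Chinese remainder theorem, it also follows that $\Omega^{-2}$ embeds in each of
$$\Omega^{-m}\ (m\geq2),\quad V_{m,\lambda}\ (m\geq3),\quad V_{2,\lambda}\oplus L_\mu,\quad L_\lambda\oplus L_\mu\oplus L_\nu,$$
for distinct $\lambda,\mu,\nu$. There are surjections $\Omega^{-n}\to V_{m,\lambda}$ for $m\leq n$, and $\Omega^{-1}\oplus L_\lambda\to V_{2,\lambda}$. Their duals are embeddings $V_{m,\lambda}\subseteq\Omega^n$ and $V_{2,\lambda}\subseteq\Omega^1\oplus L_\lambda$.

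Now let $V$ be small, so that it contains none of the representations in Lemma~\ref{five}. Each indecomposable summand is then $\Omega^{\pm1}$, an $L_\lambda$ or a rational $V_{2,\lambda}$.

If $V_{2,\lambda}$ is a summand, then its complement contains no $L_\mu$ with $\mu\neq\lambda$, and does not contain $2\Omega^{-1}$. So $V$ is of type (ii). Suppose next that no $V_{2,\lambda}$ is a summand but $\Omega^1$ is. Its complement contains no irrational $L_\lambda$, and hence no $\Omega^1$. Nor does it contain $2\Omega^{-1}$, or $L_\lambda\oplus L_\mu$ with $\lambda\neq\mu$. Again $V$ is of type (ii). In the remaining case at most two parameters occur, an irrational one with multiplicity at most two, and $V$ is of type (i).
\end{proof}

For the converse we need some invariants. Given an additive character $\chi:G\to\F$ and a summand $\Omega^{-1}$, put $w_\chi=\chi(\sigma_1)y_1+\chi(\sigma_2)y_2$. For $V$ of type (i), let $M_\lambda$ be the product of the following factors: $w_{\chi_\lambda}$ from each $\Omega^{-1}$, $y$ from each $L_\lambda$ and, if $\mu$ is irrational, $y^2$ from each $L_\mu$.

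\begin{lemma}\label{omega}
Let $V$ be of type {\rm(i)} with $a\geq1$, and let $x_\lambda,y_\lambda$ be the variables of the first copy of $L_\lambda$. There is an invariant $\omega_\lambda\in I$ of the same multidegree as $M_\lambda$ with the following property. Modulo $I^2$, it involves no $x$-variable of $bL_\mu$, and the coefficient of $x_\lambda$ is a non-zero scalar multiple of $M_\lambda/y_\lambda$.
\end{lemma}
\begin{proof}
In a summand $\Omega^{-1}$ we have $\Delta_gw_\chi=\chi(g)\xi$ with $\xi=x$. If $\mu$ is irrational, every character can be written as $\chi=\alpha_1\chi_\mu+\alpha_2\chi_\mu^2$. In a summand $L_\mu$ the same formula then holds with $w_\chi=\alpha_1xy+\alpha_2y^2$ and $\xi=x^2$. Note that $\alpha_2\neq0$ for $\chi=\chi_\lambda$.

Now put $\chi=\chi_\lambda$. Call $(f,f')$ a {\it pair} if $f'$ is invariant and $\Delta_gf=\chi(g)f'$ for all $g$. For a pair we have
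$$\Delta_g(fw_\chi)=\chi(g)(f'w_\chi+f\xi)+\chi(g)^2f'\xi.$$
Since $\chi^2$ is also a character, we obtain a new pair
\begin{equation}\label{step}
(fw_\chi+f'w_{\chi^2},\ f'w_\chi+f\xi).
\end{equation}
If $\lambda$ is irrational, start with $(y_\lambda,x_\lambda)$. If $\lambda$ is rational, start with $(f,\Tr_{\ker\chi}^Gf)$, where $f$ is the product of the $y$-variables of $aL_\lambda$. Apply \eqref{step} once for each $\Omega^{-1}$ and each irrational $L_\mu$, and call the result $(f,f')$. If $\lambda$ is irrational and $a=2$, take $\omega_\lambda=f'\tilde y+f\tilde x$, where $\tilde x,\tilde y$ are the variables of the second $L_\lambda$. Otherwise take $\omega_\lambda=f'$.

Each step multiplies the coefficient of $x_\lambda$ by the reduction of $w_\chi$ modulo $I$. For $L_\mu$ we have $\xi\in I^2$ and $f'w_\chi\equiv\alpha_2f'y^2\pmod{I^2}$. The stated property follows.
\end{proof}

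\begin{lemma}
The representations of types {\rm(i)} and {\rm(ii)} are small.
\end{lemma}
\begin{proof}
We may enlarge $V$ within its type, and by Theorem~\ref{top} we need only decompose $\Tr\tau$.

For type (i), assume that $m,a,b\geq1$. The product $\omega_\lambda\omega_\mu$ has the multidegree of $\tau$. By Lemma~\ref{induced}, this component of $\Sb$ is free. Hence in $\Sb$ we have
$$\omega_\lambda\omega_\mu=\alpha\Tr\tau+\sum_i x_i\Tr f_i$$
for some $\alpha\in\F$ and $f_i\in\Sb$. The sum lies in $I^3\cap\Rb_+^2$. In $C$, the product $M_\lambda M_\mu$ is a non-zero multiple of $\tau$. So by Lemma~\ref{omega}, the coefficient of $x_\lambda x_\mu$ in $\omega_\lambda\omega_\mu$ modulo $I^3$ is non-zero. Thus $\alpha\neq0$, and $\Tr\tau$ is decomposable.

For type (ii), assume that $\lambda=0$ and that $U$ is $2V_{2,0}$ or $\Omega^1\oplus\Omega^{-1}$. Use primes for the second summand of $U$, and put $H=\langle\sigma_2\rangle$. Take $M=y_2y_2'$ in the first case and $M=y_1y_2'$ in the second. Then $\Delta_2M$ is, respectively,
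\begin{gather*}
(x_1y_2'+x_1'y_2+x_2y_1'+x_2'y_1)+x_2y_1'+x_2'y_1+x_1x_1',\\
(x'y_1+x_1y_1'+x_2y_2')+x_1y_1'+x_2x'.
\end{gather*}
The bracketed expressions are invariant, so $\Delta_2M\in R_+S^H$. The monomial $\tau/M$ is a product of elements of $Y_H$ and of squares $y^2\equiv y\,\sigma_2(y)\pmod I$. Hence $\tau\equiv fM\pmod I$ for some $f\in S^H$. Modulo $R_+^2$ we obtain $\Tr\tau\equiv\Tr_H^G(f\Delta_2M)\equiv0$.
\end{proof}

This completes the proof of Theorem~\ref{classify}.

\subsection{The Proof of Theorem~\ref{small}}\label{small-proof}

We begin with the upper bound. Let $H=\langle\sigma\rangle$ have order two, and put $\nu_j=y_j\sigma(y_j)$. The vector invariants of $\Z/2$ are generated by the linear invariants, the norms of the variables and the transfers (\cite{Ri}; see also \cite[Proposition~1.1]{SS}). Thus
$$S^H=\F[X,Y_H,\nu_1,\nu_2,\dots]+\Delta_\sigma S.$$
If $f\in S^H$ has positive degree and $g\notin H$, then $f^2=f\Delta_gf+f\,g(f)$ lies in $R_+S^H$. In types (i) and (ii), each $y_j$ with $e_j=2$ lies in some $Y_K$. So the corresponding $\nu_j$ is either invariant or the square of an element of $Y_H$. Therefore $S^H/(\Delta_\sigma S+R_+S^H)$ is spanned by square-free products of a basis of $Y_H$ and of the $\nu_j$ with $e_j=4$. Since $V$ is small, every relative transfer from $H$ of degree greater than $\delta_H$ is decomposable.

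By Lemma~\ref{induced}, a multihomogeneous element of $\Rb$ is a sum of transfers and relative transfers unless its degree is $0$ in each rational $L_\lambda$, at most $1$ in each $\Omega^{\pm1}$, and at most $2$ in each other summand. In that event its total degree is at most $m+2\ell\leq\delta(V)$ for type (i), and at most $4=e(V)$ for type (ii). Hence $\beta(V)\leq\max\{e(V),\delta(V)\}$.

For the lower bound, choose $H$ with $\delta_H=\delta(V)$, and $g\notin H$. Suppose that $Y_H\neq0$, and let $f$ be the product of a basis of $Y_H$. Then
$$\Tr_H^G\Big(f\prod_{e_j=4}\nu_j\Big)\equiv D_g(f)\prod_{e_j=4}y_j^2\pmod{I^2}.$$
The right side is non-zero in $X\otimes C$, because $D_g$ is injective on $Y_H$ and $Y_H$ lies in the span of the $y_j$ with $e_j=2$. By Lemma~\ref{bar}, $\beta(V)\geq\delta(V)$. If $Y_H=0$, then either $\delta(V)=2\ell\leq4=e(V)$ or $V$ is sporadic. This proves the first assertion.

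Finally, let $V=2L_\lambda\oplus bL_\mu$ be sporadic, with variables $x_i,y_i$ on the $i$th summand. The invariant $\omega_\mu$ has degree $4+b$ and is indecomposable by Lemma~\ref{bar}. An element of $\Rb$ of degree at least $3$ in some summand is a transfer, and so is decomposable. By symmetry, it remains to decompose an invariant $f$ of multidegree $(2,2,2)$ if $b=1$, and of multidegree $(2,2,2,2)$ or $(1,2,2,2)$ if $b=2$. Such an $f$ lies in $I$.

Put $u=x_1y_2+x_2y_1$. Put $v=x_3$ if $b=1$, and $v=x_3y_4+x_4y_3$ if $b=2$. The invariants $u,v$ form a regular sequence. In the multidegree of $f$, their Koszul complex is an exact sequence of $G$-modules
$$0\to M''\to M'_1\oplus M'_2\xrightarrow{(u,v)}M\to Q\to0.$$
The module $M''$ has the tensor factor $L_\lambda^*\otimes L_\mu^*$, which is free since $\Tr(y_2y_3)\neq0$. So $M''$ splits off, and every invariant in $uM_1'+vM_2'$ lies in $uR_++vR_+$.

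Identifying the two copies of $L_\lambda$ maps the $(i,j)$ component of $\F[2L_\lambda]/(u)$ isomorphically onto $\F[L_\lambda]_{i+j}$. In the three cases $Q$ is therefore
$$\F[L_\lambda]_4\otimes\F y_3^2,\qquad\F[L_\lambda]_4\otimes\F[L_\mu]_4,\qquad\F[L_\lambda]_3\otimes\F[L_\mu]_4.$$
The third module is free. In the first two, the image of $M\cap I$ is free, because $x\F[L_\lambda]_3$ and $x\F[L_\mu]_3$ are free. So the image of $f$ in $Q$ is a transfer. Hence $f\in\Tr S+uR_++vR_+\subseteq R_+^2$. \qed

\section{Regular Summands}\label{reg}

Let $V=U\oplus rV_{reg}$, where $r\geq1$ and $U$, possibly zero, has no trivial or regular summand. The symbols $X$, $Y$, $Y_H$ and $\tau$ now refer to $U$. Let $P=\F[rV_{reg}]$, with variables $gz_i$ for $g\in G$ and $1\leq i\leq r$. Put $u_i=\Delta_1z_i$, $v_i=\Delta_2z_i$ and $w_i=\Tr z_i$.

\begin{theorem}\label{reg-hilbert}
The Hilbert ideal of $V$ is minimally generated by the $x$-variables and the $y_j^{e_j}$ of $U$, together with
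$$w_i,\ u_i^2,\ u_iv_i,\ v_i^2,\ z_i^4,\qquad u_iv_j+u_jv_i\ \ (i<j),\qquad u_iv_j(u_k+v_k)\ \ (i<j<k).$$
Moreover $d(V)=d(U)+4r$.
\end{theorem}

\begin{theorem}\label{reg-noether}
If $V$ is of type {\rm(iii)}, then $\beta(V)=\max\{4,d(V)-1\}$. Otherwise $\beta(V)=d(V)$.
\end{theorem}

Theorem~\ref{reg-hilbert} lists more than $\dim V$ generators, so together with Proposition~\ref{known} it gives Theorem~\ref{A}. Theorem~\ref{reg-noether} completes the proof of Theorem~\ref{B}.

Both proofs use the fact that $G$ permutes the monomials in the $gz_i$. It implies that $R$ is spanned by the elements
\begin{equation}\label{span}
\Tr_H^G(fM),\quad\text{$M\in P$ a monomial with stabiliser $H$,}\quad f\in\F[U]^H,
\end{equation}
with $f$ homogeneous. The monomials fixed by $H=\langle\sigma\rangle$ of order two are the products of the elements $n_{i,H}=z_i\sigma(z_i)$ and their conjugates $n'_{i,H}$. Those fixed by $G$ are the products of the norms $n_{i,H}n'_{i,H}$.

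\subsection{The Proof of Theorem~\ref{reg-hilbert}}

Modulo $X$, the element \eqref{span} is $f\Tr_H^GM$. So $\h$ is generated by the Hilbert ideals of $U$ and $rV_{reg}$, and we may assume that $U=0$. Let $J$ be the ideal generated by the listed elements.

The invariants $w_i$, $u_i^2+u_iw_i$, $v_i^2+v_iw_i$, $u_iv_i+w_iz_i$ and the norm of $z_i$ generate the ideal $(w_i,u_i^2,u_iv_i,v_i^2,z_i^4)$. This ideal contains $n_{i,H}+n'_{i,H}$. So $J$ contains the orbit sum of every non-constant monomial with non-trivial stabiliser.

Modulo the $w_i$, the group fixes $u_i$ and $v_i$ and translates the $z_i$. Thus, taking higher derivatives with respect to the $z_i$,
$$\Tr f\equiv\sum_{\mathbf k\neq0}p_{\mathbf k}\,\partial^{(\mathbf k)}f,\qquad p_{\mathbf k}=u^{\mathbf k}+v^{\mathbf k}+(u+v)^{\mathbf k}.$$
In particular $\Tr(z_iz_j)\equiv u_iv_j+u_jv_i$. Modulo these minors, $\F[u,v]$ is the Segre ring, in which $u_i=s_1t_i$ and $v_i=s_2t_i$. There
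$$p_{\mathbf k}=t^{\mathbf k}\big(s_1^n+s_2^n+(s_1+s_2)^n\big),\qquad n=|\mathbf k|.$$
The bracket is zero for $n\leq2$, equals $s_1s_2(s_1+s_2)$ for $n=3$, and is always divisible by this cubic. Hence $\Tr(z_iz_jz_k)\equiv u_iv_j(u_k+v_k)$. Moreover each $p_{\mathbf k}$ is a multiple of an element of this form, possibly with a repeated index, and so lies in $J$. Therefore $\h=J$. The cubic generators are non-zero in the Segre ring, and minimality follows by comparing multidegrees.

The first five families of generators show that $d(rV_{reg})\leq4r$. For the reverse inequality, fix $H=\langle\sigma\rangle$ of order two and identify $gz_i$ with $g\sigma z_i$. This maps $P$ onto a polynomial ring on variables $z_i,t_i$, where $t_i$ is the image of $\Delta_gz_i$ for $g\notin H$. The orbit sum of a monomial not fixed by $H$ maps to zero, while $n_{i,H}\mapsto z_i^2$ and $n'_{i,H}\mapsto z_i^2+t_i^2$. So $\h$ maps into the ideal generated by the $z_i^4$ and $t_i^2$. Taking the coefficient of $\prod z_i^3t_i$ therefore defines a non-zero functional $\varphi_H$ on $(P/\h)_{4r}$. \qed

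\subsection{The Proof of Theorem~\ref{reg-noether}}

Write $d=d(V)$. Below, $H,K,K'$ are the three subgroups of order two, in any order. Directly from the definition of $\varphi_H$,
\begin{equation}\label{values}
\varphi_H\Big(\prod_in_{i,H}n_{i,K}\Big)=1,\qquad\varphi_H\Big(\prod_in_{i,K}n_{i,K'}\Big)=0.
\end{equation}
Say that the pair $\{H,K\}$ {\it splits} $U$ if $Y=Y_H+Y_K$. From the table in section~\ref{prelim}, this holds exactly when each summand of $U$ is $\Omega^{-1}$, $\F[G/H]$ or $\F[G/K]$. Hence $V$ is of type (iii) if and only if $r=1$ and at least two pairs split $U$.

\begin{lemma}\label{split}
There are $f\in\F[U]^H$ and $\tilde f\in\F[U]^K$ such that $\tau$ appears in $f\tilde f$ if and only if $\{H,K\}$ splits $U$.
\end{lemma}
\begin{proof}
If the pair splits $U$, take the products of bases of $Y_H$ and $Y_K$. Otherwise choose $\eta\neq0$ in $Y^*$ vanishing on $Y_H+Y_K$, and let $\partial_\eta$ be the corresponding derivation of $\F[Y]$. If $f_0\in\F[Y]$ is the reduction of $f$ modulo $X$ and $H=\langle\sigma\rangle$, then $D_\sigma f_0=0$. Since $\eta$ factors through $\Delta_\sigma:Y\to X$, we have $\partial_\eta f_0=0$. The same holds for $\tilde f$, so $\partial_\eta$ kills the image of $f\tilde f$ in $C$. But $\tau$ spans the top degree of $C$, and $\partial_\eta\tau\neq0$ in $C$ since the exponents of $\tau$ are odd.
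\end{proof}

{\it Upper bounds.} A transfer of degree greater than $d$ lies in $\Tr\h\subseteq R_+^2$. By Symonds' theorem, $\F[U]^H$ is generated over $\F[U]^G$ in degrees at most $d(U)$. The algebra generated by the $n_{i,H}$ and $n'_{i,H}$ is generated over its $G$-invariants by square-free products of the $n_{i,H}$. So an element \eqref{span} with stabiliser of order two is decomposable if its degree exceeds $d-2r$. One with stabiliser $G$ is decomposable if its degree exceeds $\max\{4,d(U)\}$. Thus $\beta(V)\leq d$.

Suppose that $V$ is of type (iii), with $\{H,K\}$ and $\{H,K'\}$ splitting $U$. The space $(S/\h)_d$ has dimension two. By \eqref{values}, it is spanned by $\tau n_{1,H}n_{1,K}$ and $\tau n_{1,H}n_{1,K'}$. By Lemma~\ref{split}, in the first of these we may replace $\tau$ by a product $f\tilde f$, and
$$\Tr(f\tilde fn_{1,H}n_{1,K})=\Tr_H^G(fn_{1,H})\,\Tr_K^G(\tilde fn_{1,K}).$$
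The second is similar. So every transfer of degree $d$ is decomposable, and $\beta(V)\leq\max\{4,d-1\}$.

\smallskip
{\it The lower bound for type {\rm(iii)}.} We have $\beta(V)\geq e(V)=4$. The components of $S$ of odd degree in $V_{reg}$ are free. So in a product of two multihomogeneous invariants of total degree $3$ in $V_{reg}$, one factor is a transfer. The decomposable invariants of degree $3$ in $V_{reg}$ therefore lie in $\Tr\h$. On a free module the kernel of $\Tr$ is the sum of the images of the $\Delta_g$. Both $\h$ and these images vanish in $S/(\h,u_1,v_1)$, but $\tau z_1^3$ does not. Hence $\Tr(\tau z_1^3)$, which has degree $d-1$, is indecomposable.

\smallskip
{\it The lower bound in the other cases.} If $r\geq2$, put $\psi=\varphi_H+\varphi_K+\varphi_{K'}$. This is non-zero, as it takes the value $1$ on $v_1u_2\cdots u_r\prod z_i^3$. If $r=1$, choose $H$ so that neither $\{H,K\}$ nor $\{H,K'\}$ splits $U$, and put $\psi=\varphi_H$. Let $\varphi$ be the functional on $S=\F[U]\otimes P$ given by the coefficient of $\tau$ tensored with $\psi$. It kills $\h$ and is supported in degree $d$, with degree $4$ in each regular summand. It is $G$-invariant, because Theorem~\ref{reg-hilbert} shows that $G$ acts trivially on $(S/\h)_d$.

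Write $S=S'\oplus S''$, where $S'$ and $S''$ are spanned over $\F[U]$ by the monomials of $P$ with trivial and non-trivial stabiliser respectively. Since $n_{1,H}\equiv n'_{1,H}$ and $n_{1,H}^2\equiv0$ modulo $\h$, the functional $\varphi$ vanishes on $S''$. Since $S'$ is free, we can define a functional $\Phi$ on $R$ by $\Phi(\Tr f)=\varphi(f)$ for $f\in S'$, and $\Phi=0$ on $R\cap S''$. Then $\Phi\circ\Tr=\varphi$ on all of $S$, so $\Phi$ is non-zero in degree $d$. It remains to show that $\Phi$ kills each product
$$\Tr_{H_1}^G(f_1M_1)\cdot\Tr_{H_2}^G(f_2M_2)$$
of two elements \eqref{span} of positive degree.

If $H_1$ or $H_2$ is trivial, the product lies in $\Tr\h$. If $H_1\cap H_2$ is non-trivial, it lies in $S''$. Otherwise $H_1$ and $H_2$ are distinct subgroups of order two, and the product is $\Tr(f_1f_2M_1M_2)$. For $\psi(M_1M_2)$ to be non-zero, each $M_j$ must have degree $2$ in each regular summand, and then $M_1M_2\equiv\prod_in_{i,H_1}n_{i,H_2}\pmod{\h}$. If $r\geq2$, then $\psi$ kills this element by \eqref{values}. If $r=1$, it does so unless $H\in\{H_1,H_2\}$, and in that case $\tau$ does not appear in $f_1f_2$, by Lemma~\ref{split}. Hence $\Phi(R_+^2)=0$ and $\beta(V)=d$. \qed

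\section{Subrepresentations}\label{subrep}

\begin{corollary}
If $U\subseteq V$ are representations of the Klein four group in characteristic $2$, then $\beta(U)\leq\beta(V)$.
\end{corollary}
\begin{proof}
We may assume that $G$ acts non-trivially on $U$, and we ignore trivial summands when naming types. Restriction maps the coinvariants of $V$ onto those of $U$, so $d(U)\leq d(V)$. Also $e=2$ exactly when $\h$ contains the square of every linear form, so $e(U)\leq e(V)$. Since $\beta(U)\leq\max\{e(U),d(U)\}$, only types (i)--(iii) for $V$ remain. For representations with no regular summand we may identify $Y$ with $V^*/(V^*)^G$. Restriction then maps $Y(V)$ onto $Y(U)$, and $Y_H(V)$ into $Y_H(U)$.

Let $V=V_{reg}\oplus V'$ be of type (iii). If $U$ has no regular summand, then it lies in the kernel $\Omega^1\oplus V'$ of $\Tr$, and $d(U)\leq d(V)-1$. Otherwise $U\cong V_{reg}\oplus U'$ with $U'\subseteq V'$. Any pair which splits $V'$ also splits $U'$, so $U$ is of type (iii). The inequality follows in both cases.

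Let $V$ be of type (i) or (ii). Then $U$ is small, so $\beta(U)\leq\max\{e(U),\delta(U)\}$. The subspace $Z=\{y\in Y\mid y^2\in\h\}$ has codimension $\ell$ and contains each $Y_H$. Restriction maps $Z(V)$ onto a subspace of $Z(U)$ of codimension at most $\ell(V)-\ell(U)$; in particular $\ell(U)\leq\ell(V)$. By inspection, $Z(V)=Y_H(V)+Y_K(V)$ for some $H\neq K$. Let $H'$ be any subgroup of order two; by symmetry we may assume that $H'\neq K$. Then
$$\dim Y_{H'}(U)\leq\dim Z(U)/Y_K(U)\leq\dim Y_H(V)+\ell(V)-\ell(U).$$
Hence $\delta(U)\leq\delta(V)$, which suffices unless $V=2L_\lambda\oplus bL_\mu$ is sporadic. In that case a proper subrepresentation has $\codim U^G\leq b+1$. Inspecting the possible summands gives $\delta(U)\leq2\codim U^G\leq4+b$.
\end{proof}

\section{Groups of Rank Three}\label{three}

Let $E=\langle g_1,g_2,g_3\rangle\cong(\Z/p)^3$, and let $\F$ be algebraically closed of characteristic $p$.

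\begin{theorem}\label{counter}
Let $s\geq3$ and $n=2s-3$. There is a representation $V$ of $E$ whose Hilbert ideal has a minimal generator of degree $n$. For $p=2$ we may take $\dim V=n(4s-1)$.
\end{theorem}

For example, $p=2$ and $s=6$ give a representation of dimension $207$ of a group of order $8$, with $e(V)\geq9$. The proof is in subsection~\ref{counter-proof}. It relates multilinear invariants to plane curves through general points.

\begin{proof}[Proof of Theorem~\ref{C}]
Take $V$ as in Theorem~\ref{counter} over the algebraic closure of $\F_p$. Inflate it to a subgroup $G'$ of $G$ with quotient $E$, and let $\widetilde V$ be the induced representation of $G$. For $f\in\F[V]^{G'}_+$, the invariant $\Tr_{G'}^Gf$ restricts to $f$ on $V$. So restriction maps the Hilbert ideal of $\widetilde V$ onto that of $V$, and $e(\widetilde V)\geq n$.

Now $\widetilde V$ is defined over a finite field. By restriction of scalars, it is a direct summand of a representation defined over $\F_p$. Restriction to a direct summand is onto on invariants, so this representation also has $e\geq n$. Finally, $e$ is unchanged by field extension.
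\end{proof}

\subsection{The Proof of Theorem~\ref{counter}}\label{counter-proof}

For $z=(z_1:z_2:z_3)\in\mathbf P^2$, put $a_z=\sum z_i(g_i-1)$ if $p=2$, and $a_z=\sum z_i^{1/p}(g_i-1)$ if $p$ is odd. Let $A_z\cong\F[t]/(t^p)$ be the subalgebra of $\F E$ generated by $a_z$. Put $\epsilon=1$ if $p=2$, and $\epsilon=2$ otherwise. We use two standard facts from the theory of rank varieties; see \cite{Ca} and \cite[Chapter~5]{Be}.
\begin{enumerate}
\item Modulo nilpotents, $H^*(E,\F)$ is a polynomial ring on three generators of degree $\epsilon$. So a class in $H^{\epsilon m}(E,\F)$ determines a ternary form of degree $m$, and every form arises. With the standard generators, the class restricts to zero on $A_z$ if and only if its form vanishes at $z$.
\item A module is projective if and only if it is free over every $A_z$. A tensor product of two modules is free over $A_z$ if and only if one of the factors is.
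\end{enumerate}

Let $T_z=\F E/(a_z)\cong\operatorname{Hom}_{A_z}(\F E,\F)$. This module is free over $A_{z'}$ for $z'\neq z$. Its socle is $\F$, and by Shapiro's lemma the induced map $H^*(E,\F)\to H^*(E,T_z)$ is restriction to $A_z$. Put $K=\langle g_3\rangle$ and $o=(0:0:1)$, so that $A_o=\F K$.

Choose disjoint sets $Z_1,\dots,Z_n$ in $\mathbf P^2\setminus\{o\}$, each consisting of $s$ general points. For $J\subseteq\{1,\dots,n\}$, put $Z_J=\bigcup_{i\in J}Z_i$. Each general point imposes one condition on a non-zero space of forms, and
$$\binom{m+2}2\leq sm\quad(1\leq m<n),\qquad\binom{n+2}2=sn+1.$$
So we may assume the following.
\begin{enumerate}
\item[(a)] If $0<|J|<n$, then no non-zero form of degree $|J|$ vanishes on $Z_J$.
\item[(b)] Some form of degree $n$ vanishes on $Z_1\cup\dots\cup Z_n$ but not at $o$.
\end{enumerate}

Put $T_i=\bigoplus_{z\in Z_i}T_z$, and embed $\F$ diagonally in its socle. Each $T_i$ is free over $K$, and $T_i\otimes T_j$ is projective for $i\neq j$, by (2). Define $W_i$ by the exact sequence
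\begin{align*}
&0\to\F\to T_i\to W_i\to0&&\text{if $p=2$,}\\
&0\to\F\to T_i\to Q_i\to W_i\to0&&\text{if $p$ is odd,}
\end{align*}
where $Q_i$ is the injective hull of $T_i/\F$. Define $V$ by $V^*=W_1\oplus\dots\oplus W_n$. For $p=2$ we have $\dim W_i=4s-1$. The component of $\F[V]$ of degree $1$ in $W_i$ for $i\in J$, and of degree $0$ in the others, is $W_J=\bigotimes_{i\in J}W_i$.

Over $K$, the trivial module has period $\epsilon$, so $W_i$ is the sum of $\F$ and a free module. Let $\pi_i:W_i\to\F$ be the corresponding projection. Together the $\pi_i$ define a point $v\in V$. Evaluation at $v$ is the map $\bigotimes_{i\in J}\pi_i$ on $W_J$, which splits over $K$ and has free kernel. Hence, for $f\in W_J^K$,
\begin{equation}\label{eval}
f(v)\neq0\iff\text{the class of $f$ in $\hat H^0(K,W_J)$ is non-zero,}
\end{equation}
where $\hat H$ denotes Tate cohomology.

Let $|J|=m>0$. Delete $W_i$ from its defining sequence, and tensor the resulting complexes over $i\in J$. By the K\"unneth theorem we obtain an exact sequence
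$$0\to\F\to B^1\to B^2\to\dots\to B^{\epsilon m}\to W_J\to0,\qquad B^1=\bigoplus_{z\in Z_J}T_z.$$
For $k\geq2$, every summand of $B^k$ has a factor $Q_i$ or $T_i\otimes T_j$, so $B^k$ is projective. Dimension shifting gives a map
$$\theta:\hat H^0(E,W_J)\cong\hat H^{\epsilon m-1}(E,B^1/\F)\longrightarrow H^{\epsilon m}(E,\F),$$
whose image is the kernel of $H^{\epsilon m}(E,\F)\to H^{\epsilon m}(E,B^1)$. By (1), this image consists of the classes whose forms vanish on $Z_J$. Over $K$ the module $B^1$ is free as well, so the corresponding map for $K$ is an isomorphism. Connecting maps commute with restriction. So by \eqref{eval} and (1), an invariant $f\in W_J^E$ satisfies $f(v)\neq0$ if and only if the form of $\theta(f)$ is non-zero at $o$.

By (a), every element of $W_J^E$ vanishes at $v$ when $0<|J|<n$. By (b), some invariant $f\in W_1\otimes\dots\otimes W_n$ does not vanish at $v$. Suppose that $f$ lies in the ideal generated by the invariants of positive degree less than $n$. Taking multihomogeneous components, $f$ is then a sum of multiples of elements of the spaces $W_J^E$ with $0<|J|<n$. This forces $f(v)=0$, a contradiction. Hence $f$ is a minimal generator of the Hilbert ideal. \qed

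\end{document}
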